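# Error first, moments second: a short proof of the Becker–Gess–Jentzen–Kloeden convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Gess, Jentzen and Kloeden proved strong convergence rates for an explicit, truncated, fully discrete scheme for SPDEs with superlinear drift. We derive their abstract main theorem and their Allen–Cahn theorem, both at full strength, from one pathwise inequality. The key observation is that the error does not increase while the drift is switched off, unless the exact solution or the noise is large. The Allen–Cahn rate therefore needs no a priori moment bound for the scheme. That bound, the main difficulty of the original proof, follows afterwards by interpolation. We also obtain the rate $M^{-1/4}+N^{-1/2}$ without loss of an $\varepsilon$.

## 1. Introduction

### Previous results

Becker, Gess, Jentzen and Kloeden [1] analyse the nonlinearity-truncated exponential Euler scheme of [2]. Their main result is an abstract moment bound and error estimate [1, Theorem 5.5]. For the Allen–Cahn equation with space-time white noise, with $M$ time steps and $N$ modes, it gives the rate $M^{-1/4+\varepsilon}+N^{-1/2+\varepsilon}$ [1, Theorem 1.1]. The exponents $1/4$ and $1/2$ cannot be increased [1, Section 7].

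Their proof starts with uniform moment bounds for the scheme. These rest on a path-dependent Lyapunov function, a coercivity inequality for the cubic, and space-time supremum bounds for the discretized noise.

The simplest later analysis of a comparable explicit scheme that I know is Wang's [3]. It treats a tamed scheme that samples the stochastic convolution exactly, and reaches temporal order almost $1/2$. It too starts with moment bounds for the scheme, obtained from $L^\infty$ estimates for a perturbed PDE and a bootstrap over good events. Recent work on other tamings [4, 5] also first establishes moment bounds. Implicit and splitting schemes are treated in [6] and [7], the latter with temporal order almost $1$. These papers concern different schemes, and I know of no other proof of the two theorems of [1].

### What is new

The scheme switches its drift off when its norm plus that of the discretized noise exceeds a threshold. We treat the two kinds of step separately.

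- **Drift on.** The truncation bounds the drift deterministically. By parabolic smoothing, the error from freezing the non-noise part of the scheme over one step is at most a deterministic positive power of the step size. Monotonicity then controls the total error.
- **Drift off.** Unless the exact solution or the noise is large, the scheme can be large only because the error is large. The dissipation of the linear part then outweighs the missing drift, so the error does not increase.

We therefore do not need to know that truncation is rare. This gives a convergence theorem without the coercivity hypothesis of [1] (Theorem B), and from it the Allen–Cahn theorem (Theorem C). The same inequality and one application of Gronwall's lemma give the abstract theorem of [1] under its original moment assumptions (Theorem A).

Subtracting the noise and applying monotonicity to a projected error are standard; see [1, 6]. Error analysis without higher moment bounds for the scheme was developed for stochastic ordinary differential equations by Beyn, Isaak and Kruse [8]. The defect $d$ below, its boundedness, and the energy used for Theorem A come from [1, Lemma 2.1].

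We use no result from these papers. The outside tools are elementary inequalities, the contraction principle, Itô's isometry, Kolmogorov's continuity criterion, and the Sobolev embedding $W^{1/3,2}(0,1)\subset L^6(0,1)$.

## 2. Setting and results

Let $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ be a separable real Hilbert space with orthonormal basis $(\psi_k)$. Let $A$ be the diagonal operator with $A\psi_k=-\lambda_k\psi_k$, where $\lambda_*=\inf_k\lambda_k>0$. Put
$$\Lambda=-A,\qquad S_t=\exp(tA),\qquad H_a=D(\Lambda^a),\qquad |x|_a=|\Lambda^ax|.$$

Fix $T,c>0$, $q>1$ and $0\le\rho<\gamma\le\frac12$. Let $V$ be a Banach space with $H_\rho\subset V\subset H$ continuously and densely. Let $F:V\to H$ be continuous. For all finite linear combinations $x,y$ of basis vectors, assume
$$\langle x-y,\;A(x-y)+F(x)-F(y)\rangle\le c|x-y|^2,\tag{M}$$
$$|F(x)-F(y)|^2\le c\,|x-y|_V^2\,\big(1+|x|_V^{2q-2}+|y|_V^{2q-2}\big).\tag{L}$$
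By density, (L) holds on all of $V$. Fix $\chi>0$ with
$$(2q-1)\chi<1-\rho.\tag{1}$$

Let $M\in\mathbb N$, and let $P$ range over a given family of orthogonal projections onto spans of finitely many basis vectors. Write
$$h=T/M,\qquad R=h^{-\chi},\qquad \underline t=h\lfloor t/h\rfloor .$$
Let $X$ and $O$ be continuous $V$-valued processes, and let $Q=Q^{M,P}$ be a continuous $PH$-valued process. Here $O$ is the noise and $Q$ is its approximation. The solution $X$ and the scheme $Y=Y^{M,P}$ satisfy, almost surely for each $t\in[0,T]$,
$$X_t=\int_0^tS_{t-s}F(X_s)\,ds+O_t,\tag{2}$$
$$Y_t=\int_0^tS_{t-s}\,I_s\,PF(Y_{\underline s})\,ds+Q_t,\qquad I_t=\mathbf 1\big\{|Y_{\underline t}|_\gamma+|Q_{\underline t}|_\gamma\le R\big\}.\tag{3}$$

By continuity, (2) holds for all $t$ outside one null set, which we discard. Equation (3) is an explicit recursion. We use the version of $Y$ that it defines, which is continuous and $PH$-valued.

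For a process $U$ with values in a normed space $E$, put
$$\underline U_t=U_{\underline t},\qquad \|U\|_{r,E}=\sup_{t\le T}\big(\mathbb E|U_t|_E^r\big)^{1/r}.$$
The symbol $\lesssim$ hides a deterministic constant independent of $M$, $P$ and $t$. Note that $1\lesssim R$, and that $|F(x)|\lesssim1+|x|_V^q$ by (L).

In Theorems A and B, fix $p\ge2$ and $\beta\in[0,1-\rho)$, and put
$$\ell=2p\max\{1,q-1\},$$
$$\delta=\|\Lambda^{-\beta}(1-P)\|_{L(H)}+\|(1-P)O\|_{2p,V}+\|PO-Q\|_{2p,V}+\|P(O-\underline O)\|_{2p,V}.$$

**Theorem A** (the main theorem of [1]). *Let $\epsilon\in[0,1)$, and let $\phi,\Phi:C([0,T];H_1)\to[0,\infty)$ be measurable. Suppose that for all $P$, $x\in PH$, $w\in C([0,T];H_1)$ and $t\le T$,*
$$\langle\Lambda x+\phi(w)x,\;F(x+w_t)\rangle\le\epsilon|x|_1^2+(c+\phi(w))|x|_{1/2}^2+c\,\phi(w)|x|^2+\Phi(w).\tag{C}$$
*Let $\vartheta>0$ and $m=p\max\{4\vartheta,\,4q,\,2q(q-1)\}$, and assume*
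$$\|X\|_{q\ell,V}+\|Q\|_{m,H_\gamma}+\mathbb E\big[(\phi(Q)+\Phi(Q))^{m/2}\big]\lesssim1.$$
*Then*
$$\|Y\|_{m,H_\gamma}\lesssim1\qquad\text{and}\qquad\|X-Y\|_{p,H}\lesssim M^{-\min\{\vartheta\chi,\beta\}}+\delta.$$

This contains [1, Theorem 5.5], where $\varphi=2q-2$ and $\varrho=\beta$. The assumption $q\chi\le\gamma-\rho$ made there implies (1), since
$$(2q-1)\chi<2q\chi\le2(\gamma-\rho)\le1-\rho.$$
The noise term there dominates each of the last three terms of $\delta$. The further assumptions there, that $p\ge1/\varphi$ and that $PO$ has bounded moments, are not needed.

**Theorem B** (no coercivity). *Suppose that $\|X\|_{r,V}+\|Q\|_{r,H_\gamma}\lesssim1$ for each finite $r$. Then for $0\le\sigma<1-\rho-(2q-1)\chi$,*
$$\|X-Y\|_{p,H}\lesssim M^{-\sigma}+\delta.$$

For the Allen–Cahn equation, take $H=L^2(0,1)$, $V=L^6(0,1)$, $\psi_k=\sqrt2\sin(k\pi\,\cdot)$ and $\lambda_k=\pi^2k^2$. Let $P$ project onto the first $N$ modes. Let $F(x)=f\circ x$, where $f(z)=\sum_{j=0}^3a_jz^j$ and either $a_3<0$ or $a_3=a_2=0$. For $\xi\in H_{1/2}$ and a cylindrical Wiener process $W$, put
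$$O_t=S_t\xi+\int_0^tS_{t-s}\,dW_s,\qquad Q_t=PS_t\xi+\int_0^tPS_{t-\underline s}\,dW_s.$$
Then (3) is the scheme of [1, Theorem 1.1], written in integral form.

**Theorem C** (Allen–Cahn). *Let $\frac16<\gamma<\frac14$ and $0<\chi\le\frac1{12}$. For every $p\in(0,\infty)$:*

1. *Equation (2) has a continuous $V$-valued solution, unique up to indistinguishability, and $\|X\|_{p,V}<\infty$.*
2. $\|Y\|_{p,H_\gamma}\lesssim1$.
3. $\|X-Y\|_{p,H}\lesssim M^{-1/4}+N^{-1/2}$.

This contains [1, Theorem 1.1], which assumes $\chi\le\gamma/3-1/18<1/36$. The moment bound there is uniform over all exponents $a\le\gamma$. That follows from part 2, because $\lambda_k\ge1$ gives $|x|_a\le|x|_\gamma$.

## 3. The pathwise error inequality

Write $Kg(t)=\int_0^tS_{t-s}g_s\,ds$.

**Lemma 1** (smoothing). *Let $a,b\ge0$, $a+b<1$ and $r\ge1$. For every measurable $H$-valued process $g$ with bounded paths,*
$$\|Kg\|_{r,H_a}\lesssim\|g\|_{r,H},\qquad\|Kg-\underline{Kg}\|_{r,H_a}\lesssim h^b\|g\|_{r,H}.$$

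*Proof.* For $\alpha\in[0,1]$ we have the spectral bounds $\|\Lambda^\alpha S_t\|_{L(H)}\le t^{-\alpha}$ and $\|\Lambda^{-\alpha}(S_t-1)\|_{L(H)}\le t^\alpha$. For $s\le t$ they give
$$|Kg(t)-Kg(s)|_a\le\int_s^t(t-\tau)^{-a}|g_\tau|\,d\tau+(t-s)^b\int_0^s(s-\tau)^{-a-b}|g_\tau|\,d\tau.$$
The kernels on the right have total mass $\lesssim(t-s)^b$. Apply Minkowski's inequality with $s=0$ and with $s=\underline t$. ∎

Subtract the noise, and define the error $e$ and the freezing defect $d$:
$$u=X-O,\qquad v=Y-Q,\qquad e=Pu-v,\qquad d_t=I_t\big[F(v_t+Q_{\underline t})-F(Y_{\underline t})\big].$$

**Lemma 2** (deterministic bounds). *Let $0\le\sigma<1-\rho-(2q-1)\chi$. There is a deterministic constant $C_0$, independent of $M$, $P$ and $t$, such that on every path*
$$|v_t|_{1/2}\lesssim R^q,\qquad|v_t-v_{\underline t}|_\gamma\le R/2+C_0,\qquad|d_t|\lesssim h^\sigma.$$

*Proof.* We have $v=Kg$ with $g_t=I_tPF(Y_{\underline t})$, and $|g_t|\lesssim R^q$ by the truncation. Lemma 1, applied to a single path, gives the first bound and
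$$|v_t-v_{\underline t}|_a\lesssim h^bR^q\qquad(a,b\ge0,\ a+b<1).\tag{4}$$

By (1), $(q-1)\chi<\frac12$. Take $a=\gamma$ and $(q-1)\chi<b<\frac12$. The right side of (4) is then $o(R)$ as $M\to\infty$, which gives the second bound.

Now take $a=\rho$ and $b=\sigma+(2q-1)\chi$. Then
$$|v_t-v_{\underline t}|_V\lesssim h^\sigma R^{1-q}\lesssim1.$$
The two arguments of $F$ in $d_t$ differ by $v_t-v_{\underline t}$. If $I_t=1$, both therefore have $V$-norm $\lesssim R$. So (L) gives $|d_t|\lesssim h^\sigma R^{1-q}R^{q-1}=h^\sigma$. ∎

Put $\kappa=\lambda_*^{1-\gamma}$, so that $|x|_{1/2}^2\ge\kappa|x|\,|x|_\gamma$. Define
$$Z_t=Pu_t+Q_{\underline t},\qquad G_t=\kappa^{-1}|F(X_t)|+|u_t|_\gamma+2|Q_{\underline t}|_\gamma+C_0.$$
Neither $Z$ nor $G$ involves the scheme $Y$.

**Proposition 3.** *Let $B_t$ be the event $\{I_t=0\}\cap\{G_t>R/2\}$. On every path,*
$$\sup_{t\le T}|e_t|\le\exp(cT)\int_0^T\Big(|F(X_t)-F(Z_t)|+|d_t|+\mathbf 1_{B_t}|F(X_t)|\Big)\,dt.\tag{5}$$

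*Proof.* The function $e$ is continuous, takes values in the finite-dimensional space $PH$, and starts at $0$. Between grid points,
$$e_t'=Ae_t+P\big[F(X_t)-I_tF(Y_{\underline t})\big].$$

*Drift on: $I_t=1$.* Since $Z_t-e_t=v_t+Q_{\underline t}$,
$$F(X_t)-F(Y_{\underline t})=\big[F(Z_t)-F(Z_t-e_t)\big]+\big[F(X_t)-F(Z_t)\big]+d_t.$$
Both $Z_t$ and $Z_t-e_t$ lie in $PH$, so (M) gives
$$\langle e_t,e_t'\rangle\le c|e_t|^2+|e_t|\big(|F(X_t)-F(Z_t)|+|d_t|\big).$$

*Drift off: $I_t=0$.* Now
$$\langle e_t,e_t'\rangle=-|e_t|_{1/2}^2+\langle e_t,F(X_t)\rangle\le|e_t|\big(|F(X_t)|-\kappa|e_t|_\gamma\big).$$
Since $Y_{\underline t}=Pu_t-e_t-(v_t-v_{\underline t})+Q_{\underline t}$, Lemma 2 gives
$$R<|Y_{\underline t}|_\gamma+|Q_{\underline t}|_\gamma\le|e_t|_\gamma+|u_t|_\gamma+2|Q_{\underline t}|_\gamma+R/2+C_0.$$
This rearranges to $|F(X_t)|-\kappa|e_t|_\gamma<\kappa(G_t-R/2)$. Hence $\langle e_t,e_t'\rangle\le0$ unless $B_t$ occurs. On $B_t$ we still have $\langle e_t,e_t'\rangle\le|e_t|\,|F(X_t)|$.

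In both cases $\langle e_t,e_t'\rangle\le c|e_t|^2+|e_t|J_t$, where $J_t$ is the integrand in (5). For $\eta>0$, the function $y=(|e|^2+\eta)^{1/2}$ therefore satisfies $y'\le cy+J$. Apply Gronwall's lemma and let $\eta\to0$. ∎

## 4. Proofs of Theorems A and B

### Taking moments in (5)

Both theorems assume at least $\|X\|_{q\ell,V}+\|Q\|_{\ell,V}\lesssim1$. Hence $\|F(X)\|_{\ell,H}\lesssim1$. Since $u=KF(X)$, Lemma 1 gives $\|u\|_{\ell,H_{\rho+\beta}}\lesssim1$. It follows that
$$\|Z\|_{\ell,V}\lesssim1,\qquad\|(1-P)u\|_{2p,V}\lesssim\|\Lambda^{-\beta}(1-P)\|_{L(H)}.$$

We have the two identities
$$X-Y-e=(1-P)u+(1-P)O+(PO-Q),$$
$$X-Z=(1-P)u+(1-P)O+P(O-\underline O)+(P\underline O-\underline Q).$$
Both right sides are $\lesssim\delta$ in the norm $\|\cdot\|_{2p,V}$.

Since $2p(q-1)\le\ell$, (L) and the Cauchy–Schwarz inequality give
$$\|F(U)-F(\tilde U)\|_{p,H}\lesssim\|U-\tilde U\|_{2p,V}\quad\text{whenever }\|U\|_{\ell,V}+\|\tilde U\|_{\ell,V}\lesssim1.\tag{6}$$
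Take $L^p$ norms in (5). Use (6) for the first term and Cauchy–Schwarz for the last. The result is
$$\|X-Y\|_{p,H}\lesssim\delta+\|d\|_{p,H}+\sup_{t\le T}\mathbb P(B_t)^{1/(2p)}.\tag{7}$$

### Proof of Theorem B

Lemma 2 gives $\|d\|_{p,H}\lesssim h^\sigma$. By the hypotheses and Lemma 1, every moment of $G_t$ is bounded uniformly in $M$, $P$ and $t$. Hence
$$\mathbb P(B_t)\le\mathbb P(G_t>R/2)\lesssim h^{r\chi}\qquad\text{for every }r\ge1.$$
Choose $r\chi\ge2p\sigma$ and apply (7). ∎

### Proof of Theorem A

Fix a path and write $\phi=\phi(Q)$, $\Phi=\Phi(Q)$ and $\mathcal E=|v|_{1/2}^2+\phi|v|^2$. Between grid points,
$$v_t'=Av_t+I_tPF(v_t+Q_{\underline t})-Pd_t,$$
and $|d_t|\lesssim1$ by Lemma 2 with $\sigma=0$.

Take the inner product with $\Lambda v+\phi v$. The right side of (C) is nonnegative, so it bounds the nonlinear term for either value of $I_t$. With Young's inequality we get, for a deterministic constant $C$,
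$$\tfrac12\mathcal E'\le-(1-\epsilon)|v|_1^2+c\,\mathcal E+\Phi+(|v|_1+\phi|v|)\,|d|\le(c+1)\mathcal E+\Phi+C(1+\phi).$$
Since $\mathcal E_0=0$, Gronwall's lemma gives $\sup_t|v_t|_{1/2}^2\lesssim1+\phi+\Phi$. As $\gamma\le\frac12$, this proves
$$\|v\|_{m,H_\gamma}+\|Y\|_{m,H_\gamma}\lesssim1.$$

It remains to bound the last two terms of (7). Since $m\ge q\ell\ge2pq$, we have $\|F(Y)\|_{2p,H}\lesssim1$. So (6) and Lemma 1 give
$$\|d\|_{p,H}\lesssim\|v-\underline v\|_{2p,H_\rho}\lesssim h^\beta.$$
By Markov's inequality, $\mathbb P(B_t)\le\mathbb P(I_t=0)\lesssim R^{-m}\lesssim h^{2p\vartheta\chi}$. Now apply (7). ∎

## 5. Proof of Theorem C

By Jensen's inequality we may assume $p\ge2$. Take $\rho=\frac16$ and $q=3$, so that (1) holds. The Sobolev embedding gives $H_{1/6}\subset V$.

For $c$ large we have $f'\le c$, which gives (M). Condition (L) follows from Hölder's inequality and the bound $|f(a)-f(b)|\lesssim|a-b|(1+a^2+b^2)$.

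Steps 1 and 2 prove standard facts about the noise and the exact solution. The scheme $Y$ enters only in Steps 3 and 4.

### Step 1: the noise

We claim that for every finite $r$ and all $s\le t$,
$$\|O\|_{r,H_\gamma}+\|Q\|_{r,H_\gamma}\lesssim1,\qquad\|(1-P)O\|_{r,V}\lesssim N^{-1/2},\qquad\|PO-Q\|_{r,V}\lesssim h^{1/4},\tag{8}$$
$$\mathbb E|O_t-O_s|_V^r+\mathbb E|P(O_t-O_s)|_V^r\lesssim(t-s)^{r/4}.\tag{9}$$

The initial value cancels in $PO-Q$. Its other contributions are controlled by $|S_t\xi|_\gamma\le|\xi|_{1/2}$ and
$$|(1-P)S_t\xi|_{1/6}\le N^{-2/3}|\xi|_{1/2},\qquad|(S_t-S_s)\xi|_{1/6}\le(t-s)^{1/3}|\xi|_{1/2}.$$
So in proving (8) and (9) we may take $\xi=0$.

Each variable to be estimated then has the form $\zeta=\sum_k\zeta_k\psi_k$, with independent centred Gaussian coefficients of variances $\nu_k$. For $r\ge6$,
$$\mathbb E|\zeta|_V^r\le\int_0^1\mathbb E|\zeta(x)|^r\,dx\lesssim\Big(\sum_k\nu_k\Big)^{r/2},\qquad\mathbb E|\zeta|_\gamma^r\lesssim\Big(\sum_k\lambda_k^{2\gamma}\nu_k\Big)^{r/2}.$$
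The first bound holds because $\zeta(x)$ is Gaussian with variance at most $2\sum_k\nu_k$. The second is Minkowski's inequality in $L^{r/2}$. Both pass from finite sums to series.

Itô's isometry gives the variances.

- For $O_t$ and $Q_t$, we have $\nu_k\le1/(2\lambda_k)$.
- For $O_t-O_s$ and its projection, put $z=\exp(-\lambda_k(t-s))$. Then
$$\nu_k\le\frac{(1-z^2)+(1-z)^2}{2\lambda_k}=\frac{1-z}{\lambda_k}\le\min\{t-s,\,k^{-2}\}.$$
- For $PO_t-Q_t$,
$$\nu_k\le\frac{(1-\exp(-\lambda_kh))^2}{2\lambda_k}\le\min\{h,\,k^{-2}\}.$$

Now (8) and (9) follow from
$$\sum_kk^{4\gamma-2}<\infty,\qquad\sum_{k>N}k^{-2}\le\frac1N,\qquad\sum_k\min\{\tau,k^{-2}\}\le\int_0^\infty\min\{\tau,x^{-2}\}\,dx=2\sqrt\tau.$$

By (9) and Kolmogorov's criterion, $O$ has a continuous $V$-valued version. The formula $Q_t=S_{t-\underline t}\big(Q_{\underline t}+PW_t-PW_{\underline t}\big)$ gives a continuous version of $Q$.

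### Step 2: the exact solution (part 1)

Fix $w\in C([0,T];V)$ and consider the equation $u=KF(u+w)$. The map $F:V\to H$ is Lipschitz on bounded sets, and $|S_tx|_V\lesssim t^{-1/6}|x|$. The contraction principle gives a unique maximal continuous $V$-valued solution. It exists on all of $[0,T]$ provided $|u_t|_{1/2}$ stays bounded.

Put $g=F(u+w)$. The coefficients of $u$ satisfy $u_k'=-\lambda_ku_k+g_k$. Multiply by $2u_k$, and separately by $2\lambda_ku_k$, then integrate and sum over $k$:
$$|u_t|^2+2\int_0^t|u_s|_{1/2}^2\,ds=2\int_0^t\langle u_s,g_s\rangle\,ds,\qquad|u_t|_{1/2}^2\le\frac12\int_0^t|g_s|^2\,ds.\tag{10}$$

Since $f'\le c$, we have $\langle u,g\rangle\le c|u|^2+|u|\,|F(w)|$. Gronwall's lemma gives, with a constant independent of $w$,
$$|u_t|^2+\int_0^t|u_s|_{1/2}^2\,ds\lesssim L,\qquad L:=1+\int_0^T|w_s|_V^6\,ds.$$
Each $y\in H_{1/2}=W_0^{1,2}(0,1)$ satisfies $\sup y^2\le2\int_0^1|yy'|\le2|y|\,|y|_{1/2}$. Hence $|y|_V^6\le4|y|^4|y|_{1/2}^2$. The second part of (10) now gives
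$$|u_t|_{1/2}^2\lesssim L+\int_0^t|u_s|_V^6\,ds\lesssim L^3.\tag{11}$$
So the solution is global.

Let $u,\tilde u$ be the solutions for paths $w,\tilde w$ in a bounded set. Apply the second part of (10) to $u-\tilde u$. With (L) and (11), it gives
$$|u_t-\tilde u_t|_V^2\le C\int_0^t\big(|u_s-\tilde u_s|_V^2+|w_s-\tilde w_s|_V^2\big)\,ds.$$
By Gronwall's lemma, $w\mapsto u$ is continuous, hence measurable.

Taking $w=O$ gives the unique solution $X=u+O$ of (2). By (8), $L$ has all moments. Thus (11) proves part 1.

### Step 3: the rate (part 3)

Steps 1 and 2 verify the hypotheses of Theorem B. Take $\beta=\sigma=\frac14$. This is allowed because
$$1-\rho-(2q-1)\chi=\tfrac56-5\chi\ge\tfrac5{12}>\tfrac14.$$
Since $\|\Lambda^{-1/4}(1-P)\|_{L(H)}\le N^{-1/2}$, (8) and (9) give $\delta\lesssim M^{-1/4}+N^{-1/2}$. This proves part 3.

### Step 4: the moment bound follows from the rate (part 2)

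Since $e=P(X-Y)-(PO-Q)$, Step 3 and (8) give $\|e\|_{p,H}\lesssim M^{-1/4}+N^{-1/2}$. By the Cauchy–Schwarz inequality,
$$\|e\|_{p,H_{1/4}}^2\le\|e\|_{p,H}\,\|e\|_{p,H_{1/2}}.$$

- If $N^2\le M$, the first factor is $\lesssim N^{-1/2}$. Since $e_t\in PH$, the second is at most $\pi N\|e\|_{p,H}\lesssim N^{1/2}$.
- If $N^2>M$, the first factor is $\lesssim M^{-1/4}$. By (11) and Lemma 2, the second is $\lesssim1+R^3\lesssim M^{1/4}$.

In both cases $\|e\|_{p,H_{1/4}}\lesssim1$. Since $Y=Pu-e+Q$ and $\gamma<\frac14$, part 2 follows from (8) and (11). ∎

## 6. Comparison with the earlier proofs

| Earlier ingredient | In this proof |
|---|---|
| Auxiliary untruncated process and three comparison estimates [1, Sections 3–4] | Replaced by Proposition 3 and Lemma 1 |
| Coercivity inequality for the cubic [1, Lemma 6.1] | Not needed |
| Supremum-norm bounds for the discretized noise ([1, Lemma 6.7], [3], [6]) | Not needed |
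| Bootstrap over good events and perturbed-PDE estimates [3] | Not needed |
| A priori moment bounds for the Allen–Cahn scheme [1, 3] | Deduced from the rate in Step 4 |
| Path-dependent Lyapunov function [1] | Used only in Theorem A, whose hypothesis (C) is formulated for it |
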